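# Entanglement storage at the Heisenberg limit by unstable fixed points in the two-axis countertwisting model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much quantum Fisher information $F_Q$ an even number $N$ of qubits can keep forever, without control pulses, under two-axis countertwisting of strength $\chi$ and a static random field of width $\sigma$. The known scheme uses stable fixed points, keeps about $0.75N^2$, and is protected against noise along one axis only. We show that levels concentrated at the two *unstable* fixed points keep $F_Q\ge(1-\epsilon)N^2$ at all times for noise in any direction, with $\epsilon=O[1/\ln N+(\sigma/\chi)^{2/3}]$. Both terms are optimal for isotropic Gaussian noise over a wide range of widths, and for weak noise the optimal $\epsilon$ is $(2+o(1))/\ln N$. For fixed $\epsilon$, a suitable state is reached from a spin coherent state in a time $(\ln N+O(1))/2N\chi$, with a number of rotations independent of $N$.

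## I. Introduction

The two-axis countertwisting (TACT) Hamiltonian was introduced by Kitagawa and Ueda as a source of spin squeezing [1]. Acting on a spin coherent state, it generates a quantum Fisher information (QFI) of order $N^2$ in a time of order $\ln N/N\chi$ [2,3]. Later protocols produce GHZ-like and GHZ states on comparable time scales [4–6]. Keeping such states is a separate problem. The interaction often cannot be turned off, and stray fields change from shot to shot.

Kajtoch, Pawłowski and Witkowska proposed to rotate the entangled state onto two stable fixed points of the mean-field dynamics [7]. They found numerically a stored value $F_Q\simeq0.75N^2$ and showed that parity protects it against a random field along $X$. A random field along $Y$ or $Z$ reduced it to about $0.2N^2$ in a time of order $1/N\sigma$. The method was extended to bimodal and spin-1 condensates in Ref. [8], again with protection against noise that commutes with the parity.

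Other remedies have different limitations. Dynamical decoupling [9] and time-crystal protection of cat states [10] need pulses throughout the storage. The many-body gap of Ref. [11] suppresses inhomogeneous noise but not its collective part. A twin-Fock state [12] in a strong bias field is stable without pulses, but has only $F_Q=N^2/2+N$. To our knowledge, no pulse-free scheme has been shown to keep $F_Q/N^2\to1$ indefinitely under collective static noise of arbitrary direction.

In this paper we give such a scheme and prove that its performance is optimal. The main idea is to exchange the roles of the fixed points. Two antipodal stable points belong to different orbits, so a field along their axis builds up an unbounded relative phase. The two saddles, in contrast, are both visited by a single orbit close to the separatrix, which spends almost all of its period near them. A quantum level on this orbit is a cat-like state, and a gap separates it from all levels of opposite parity.

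That a gap gives stability for all times is a general principle, developed in Ref. [13]. Levels near a separatrix have been proposed for estimating a Hamiltonian parameter [14]. The accumulation of band-center levels at the poles is discussed in Ref. [15], mainly for higher-order twisting. Our contribution is the storage bound, the matching limits, and the preparation under noise. All results are analytical.

## II. The model

We consider an even number $N$ of qubits in the symmetric subspace, with spin $j=N/2$. We set $\hbar=\chi=1$, so fields are measured in units of $\chi$. As in Ref. [7],

$$H_{\vec\gamma}=H_0+\vec\gamma\cdot\vec S,\qquad H_0=-(S_yS_z+S_zS_y)=S_u^2-S_v^2,\tag{1}$$

where $S_{u}=(S_y-S_z)/\sqrt2$ and $S_v=(S_y+S_z)/\sqrt2$. The components of $\vec\gamma$ are independent, static, centered Gaussian variables with widths $\sigma_x,\sigma_y,\sigma_z$. Some widths may vanish, and $\sigma$ denotes the largest. An input $\rho_0$, independent of $\vec\gamma$, evolves into

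$$\rho(t)=\mathbb E\big[e^{-iH_{\vec\gamma}t}\rho_0e^{iH_{\vec\gamma}t}\big].\tag{2}$$

Let $F_Q[\rho]\le N^2$ be the QFI for rotations generated by $S_{\vec n}$, maximized over unit vectors $\vec n$ [16]. The best possible storage is described by the deficit

$$\epsilon_*=1-\frac1{N^2}\sup_{\rho_0}\ \inf_{t\ge0}F_Q[\rho(t)].\tag{3}$$

Below, $C$ and $c$ are positive absolute constants that may change from line to line, and $N$ exceeds an absolute constant. We derive three results.

**(i) Storage.** For any widths,

$$\epsilon_*\le C\Big(\frac1{\ln N}+\sigma^{2/3}\Big).\tag{4}$$

**(ii) Optimality.** Suppose that

$$\max(\sigma_y,\sigma_z)\ge e^{-cN},\qquad \sigma\le\sqrt N.\tag{5}$$

Then

$$\epsilon_*\ge c\min\Big\{1,\ \frac1{\ln N}+\sigma^{2/3}\Big\}\qquad\text{if }\sigma_x=\sigma,\tag{6}$$

$$\epsilon_*=\frac{2+o(1)}{\ln N}\qquad\text{if }\sigma(\ln N)^{3/2}\to0\text{ as }N\to\infty.\tag{7}$$

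Equation (6) covers isotropic noise. Equation (7) also covers noise along $Y$ or $Z$ alone.

**(iii) Preparation.** For each $0<\epsilon<1$ there is a number $K$ such that, for all sufficiently large $N$, the following holds. A sequence of at most $K$ instantaneous rotations, of total duration at most $(\ln N+K)/2N$, turns the coherent state along $X$ into a state with $F_Q\ge(1-\epsilon)N^2$ at all later times, provided $\sigma\le c\epsilon^{3/2}$. The noise also acts during the preparation. The timing involves one random number, which need not be recorded.

We use the scaled spin $\vec s=\vec S/j$, with components $x,y,z$ (or $x,u,v$), and the scaled time $\tau=Nt$. Then $x^2+y^2+z^2=1+1/j$, and commutators of components have norm at most $1/j$. With a prime for $d/d\tau$, the Heisenberg equations for $H_0$ are

$$x'=y^2-z^2,\qquad y'=-\tfrac12\{x,y\},\qquad z'=\tfrac12\{x,z\}.\tag{8}$$

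The field adds $\vec\gamma\times\vec s/N$ to $\vec s\,'$.

## III. Mean-field phase portrait and levels near the separatrix

The classical version of Eq. (8) has centers at $u=\pm1$ and $v=\pm1$, and saddles at $x=\pm1$. The saddles are joined by the separatrix of zero energy. For an energy $E>0$ we define the *depth*

$$\ell=\ln(j^2/E).$$

An orbit of large depth passes from one saddle to the other once in a time $\tau\simeq\ell$. Each passage follows $x\simeq\pm\tanh\tau$ and contributes $2$ to $\int(1-x^2)d\tau$. One therefore expects $\langle1-x^2\rangle\simeq2/\ell$ and a level spacing of order $N/\ell$. We now establish the corresponding quantum bounds, uniformly in the range

$$2\le\ell\le\ell_{\max}=\ln(j/\ln N).\tag{9}$$

### A. Gap and parity

The relevant parity is

$$R=e^{i\pi(S_u-j)}.$$

It has eigenvalues $\pm1$, commutes with $H_0$, and anticommutes with $S_x$. In Appendix A we show that every eigenvalue in the range (9) belongs to a *cluster* of eigenvalues with three properties:

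- its width is at most $Cj/(\ell\ln N)$;
- its distance from the rest of the spectrum is at least $\Delta=cj/\ell$;
- $R$ takes a single value $r$ on it.

We also show that every number in $[3,\ell_{\max}-1]$ lies within $1$ of the depth of some eigenvalue.

### B. Concentration at the saddles

Classically $(\ln|z|)'=x$. This relation has an exact quantum counterpart. Define

$$\Lambda=\lambda(S_z),\qquad\lambda(m)=\sum_{k=|m|}^{j-1}\frac1{k+1/2}.$$

In the $S_z$ basis, $(H_0)_{m'm}=-(m+m')(S_y)_{m'm}$ and $(S_x)_{m'm}=i(m'-m)(S_y)_{m'm}$. Since $\lambda(m+1)-\lambda(m)=-2/(2m+1)$, we obtain

$$\frac iN[H_0,\Lambda]=-x.\tag{10}$$

Comparing the sum with an integral gives

$$0\le\Lambda\le\ln N+2,\qquad\Lambda\ge-\ln(|z|+1/N),\qquad z^2\Lambda\le|z|.\tag{11}$$

The last bound uses $\lambda(m)\le\ln(j/|m|)$ for $m\neq0$. The commutators $[x,\Lambda]$ and $[y,\Lambda]$ have two nonzero diagonals, with entries of modulus at most $3/2$, so their norms are at most $3$.

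Let $G=\frac12\{\Lambda,x\}$. Equations (8) and (10) give

$$\frac iN[H_0,G]=-x^2+y\Lambda y-z^2\Lambda+\tfrac12[y,[y,\Lambda]].$$

By the Cauchy–Schwarz inequality, every state therefore satisfies

$$\langle y\Lambda y\rangle=\langle x^2\rangle+\langle z^2\Lambda\rangle+\frac iN\langle[H_0,G]\rangle+O\big(\langle y^2\rangle^{1/2}\big).\tag{12}$$

Take a unit vector $\psi$ in the spectral subspace of a cluster, and put $q=\langle y^2\rangle$. For any operator $B$, $|\langle[H_0,B]\rangle|$ is at most $2\|B\|$ times the width of the cluster. With $B=G$, the commutator term in Eq. (12) is $O(1/\ell)$. With $B=x$, we get $\langle z^2\rangle=q+O(\ell^{-2})$. Hence

$$\langle y\Lambda y\rangle\le1+C\sqrt q+C/\ell.$$

On the other hand, $zy=-H_0/2j^2-ix/N$, so $\|(|z|+1/N)\,y\psi\|\le3e^{-\ell}$. Equation (11) and Jensen's inequality in the state $y\psi/\sqrt q$ give

$$\langle y\Lambda y\rangle\ge q\ln\frac{\sqrt q\,e^{\ell}}3\ge q\ell-C\sqrt q.$$

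The two bounds imply first $q\le C/\ell$, and then $q\le1/\ell+C\ell^{-3/2}$. Thus every unit vector of the cluster satisfies

$$\langle1-x^2\rangle\le\frac2\ell+C\ell^{-3/2}.\tag{13}$$

## IV. Stochastic evolution of the quantum Fisher information

We first bound the QFI by a quantity linear in the state. For any observable $O$, the error-propagation bound [16] implies

$$F_Q\ge\frac{\langle i[S_x,O]\rangle^2}{\langle O^2\rangle}\ge2\langle i[S_x,O]\rangle-\langle O^2\rangle.$$

The choice $O=2irRS_x$ has $O^2=4S_x^2$ and $i[S_x,O]=4rRS_x^2$. For every mixed state, therefore,

$$F_Q\ge N^2\langle W_r\rangle,\qquad W_r=(2rR-1)x^2.\tag{14}$$

Next we show that the state never leaves its cluster appreciably. Let $P$ project onto the cluster containing $E$. On the circle of radius $\Delta/2$ around $E$, the resolvent of $H_0$ has norm at most $4/\Delta$. If $j|\vec\gamma|\le\Delta/8$, the resolvent of $H_{\vec\gamma}$ has norm at most $8/\Delta$ there.

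Integrating the resolvent identity around this circle gives a spectral projector $P_{\vec\gamma}$ of $H_{\vec\gamma}$ with $\|P_{\vec\gamma}-P\|\le16j|\vec\gamma|/\Delta$. Since $P_{\vec\gamma}$ is conserved,

$$\eta:=\sup_t\|(1-P)e^{-iH_{\vec\gamma}t}P\|\le\frac{32j|\vec\gamma|}{\Delta}\le C|\vec\gamma|\ell.\tag{15}$$

For larger fields this inequality is trivial.

Now start from any unit vector of the cluster. At every later time, Eq. (13) and the triangle inequality give

$$\langle1-x^2\rangle^{1/2}\le(2/\ell+C\ell^{-3/2})^{1/2}+\eta.$$

The probability of the wrong parity is at most $\eta^2$, so $\langle W_r\rangle\ge\langle x^2\rangle-4\eta^2$. For every $\vec\gamma$ and every $t$ we conclude that

$$1-\langle W_r\rangle\le\frac2\ell+C\big(\ell^{-3/2}+|\vec\gamma|\,\ell^{1/2}+|\vec\gamma|^2\ell^2\big).\tag{16}$$

Averaging over the field and using Eq. (14),

$$\inf_{t\ge0}\frac{F_Q[\rho(t)]}{N^2}\ge1-\frac2\ell-C\big(\ell^{-3/2}+\sigma\ell^{1/2}+\sigma^2\ell^2\big).\tag{17}$$

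A deeper level is closer to an ideal cat state but has a smaller gap. Choosing $\ell$ within $1$ of $\min(\sigma^{-2/3},\ell_{\max}-1)$ proves Eq. (4), which is trivial when $\sigma^{-2/3}<3$. If $\sigma(\ln N)^{3/2}\to0$, the same choice gives $\epsilon_*\le(2+o(1))/\ln N$. Only the bound $\mathbb E|\vec\gamma|^2\le3\sigma^2$ was used, so these conclusions hold for any static distribution with this second moment.

The stored sensitivity can be read out by a parity measurement, as for a GHZ state [17]. After a rotation $e^{-i\theta S_x}$, the slope of the parity signal is $-N\langle R\,ix\,e^{-iN\theta x}\rangle$. At $\theta=\pi/2N$ one has $|ix\,e^{-i\pi x/2}-1|\le C(1-x^2)$. The Fisher information of a $\pm1$ outcome is at least the squared slope. It is therefore at least $N^2[1-C(1/\ell+\sigma^2\ell^2)]$ at every storage time.

## V. The storage scheme

Because Eq. (14) is linear, we do not need to prepare a single level. Any mixture of deep clusters with the *same parity* works equally well. We fix a large $\ell$, independent of $N$, and put $\delta=e^{-\ell}$.

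### A. The pulse sequence

We first describe the four steps without noise.

*1. Stretching.* Evolve the coherent state along $X$ for $\tau=\ln(\delta\sqrt N)$. Appendix B shows that, up to an error $O(\delta^2)$ in norm, the result is a state whose Husimi distribution as $N\to\infty$ is supported on $y=0$, with $x=1-\delta^2g^2/2$. Here $g$ is a standard Gaussian variable, restricted to $|g|\le2/\delta$.

*2. Rotation.* Rotate $X\to U$, $Y\to V$, $Z\to X$. The conserved parity $e^{i\pi(S_x-j)}=1$ becomes $R=1$. The ensemble now lies on the circle $v=0$, with $|x/u|=\delta|g|[1+O(\delta^2g^2)]$ for small $\delta|g|$.

*3. Focusing.* We use the cubic flow that Ref. [4] introduced to generate GHZ-like states. The Hamiltonians $\pm(S_u^2-S_v^2)$ and $\pm(S_v^2-S_x^2)$ are rotated copies of $H_0$, and all commute with $R$. The Poisson bracket of $u^2-v^2$ and $v^2-x^2$ is $12uvx$. By the group-commutator formula, a finite product of their classical flows approximates the flow of $\pm uvx$ over any fixed time, uniformly and to any accuracy.

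For one choice of sign, the exact flow preserves $v=0$ and obeys $\dot u=-ux^2$, $\dot x=u^2x$ there. Thus $\ln|x/u|$ grows at unit rate. After a flow time $\ln(1/\delta)+3\ell/4$, the points with $|\ln|g||\le\ell/5$ have depth

$$-\ln u^2=\tfrac32\ell+2\ln|g|+O(e^{-\ell}).$$

These points carry probability at least $1-Ce^{-\ell/5}$. We fix a product accurate enough to map all of them to positive energies with depth in $(\ell,2\ell)$. This product does not depend on $N$.

For a fixed sequence of rotations and evolutions of fixed scaled duration, the limiting Husimi distribution is transported by the classical flow. This is Egorov's theorem for spins [18]. In particular, the distribution of $H_0/j^2$ converges to that of $u^2-v^2$. For large $N$, the state is therefore within $C/\ell$ in norm of a superposition of clusters with $R=1$ and depths between $\ell$ and $2\ell$.

*4. Randomization.* We remove the coherences between clusters by a random evolution time, as in Ref. [19]. Their frequencies in the time $\tau$ are at least $c/\ell$. Choose a probability density whose Fourier transform vanishes outside $(-c/\ell,c/\ell)$, for example a Fejér kernel. Truncate it to an interval $[-T,T]$ that carries probability at least $1-1/\ell$.

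Draw $\zeta$ from the truncated density. Evolve with $H_0$ for a scaled time $(T+\zeta)/2$, and then with $-H_0$ for $(T-\zeta)/2$. The duration is always $T$, and the net evolution is $e^{-iH_0\zeta/N}$. The averaged state is within $C/\ell$ in trace norm of a mixture of cluster vectors, all with $R=1$.

No pulses are applied afterwards.

### B. The effect of noise

In step 1 the field changes the state by at most $C(\delta^2+\delta|\vec\gamma|)$, up to a global phase (Appendix B).

In steps 3 and 4 we use decoupling [9]. The $\pi$ rotations about $X$, $U$ and $V$ commute with $H_0$. Together with the identity, they average $\vec\gamma\cdot\vec S$ to zero. Divide each free interval of scaled length $\tau$ into $4L$ equal parts, and conjugate them cyclically by these four rotations. Since $\|[H_0,\vec\gamma\cdot\vec S]\|\le Cj^2|\vec\gamma|$, the Trotter error is at most $C\tau^2(|\vec\gamma|+|\vec\gamma|^2)/L$.

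An $N$-independent $L$ thus keeps the prepared state within $C(1+|\vec\gamma|^2)/\ell$ in trace norm of the mixture above. The subsequent evolution preserves this distance, and $\|W_1\|\le3$. For $\sigma\le1$, Eqs. (14) and (16) then give

$$\frac{F_Q}{N^2}\ge1-C\Big(\frac1\ell+\sigma\ell^{1/2}+\sigma^2\ell^2\Big)$$

at all later times. Taking $\ell$ to be a large multiple of $1/\epsilon$ proves result (iii). Only step 1 has a scaled duration that grows with $N$, so the preparation time equals that of Ref. [7] to leading order.

## VI. Limits of storage

We now prove result (ii). Assume Eq. (5), and let an input satisfy $F_Q[\rho(t)]\ge(1-\epsilon)N^2$ for all $t\ge0$. We may assume that $\epsilon$ is below a small absolute constant, since otherwise there is nothing to prove. Put $\bar\epsilon=\epsilon+N^{-1/2}$, and let $\vec n(\tau)$ be an optimal rotation axis.

In this section operators are in the Heisenberg picture of $H_{\vec\gamma}$, and $\langle\cdot\rangle$ includes the average over $\vec\gamma$.

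### A. Two general constraints

The first constraint is that the state must stay on an axis of fixed points. Define $\vec\mu=\langle\vec s\rangle$ and $M_{ab}=\frac12\langle\{s_a,s_b\}\rangle$. The QFI is at most four times the variance, and $\mathrm{Tr}\,M=1+1/j$. Hence, at all times,

$$|\vec\mu|^2\le\bar\epsilon,\qquad\vec n\cdot M\vec n\ge1-\epsilon,\qquad M=\vec n\vec n^{\,T}+O(\bar\epsilon^{1/2}).\tag{18}$$

By Eq. (8), $\mu_x'=2M_{uv}$, $\mu_u'=-M_{xv}$ and $\mu_v'=-M_{xu}$, each up to $O(N^{-1/2})$. Also $M'=O(1)$. Integration over an interval of length $\bar\epsilon^{1/4}$ shows that these three off-diagonal elements are $O(\bar\epsilon^{1/4})$. So $\vec n$ lies within $O(\bar\epsilon^{1/4})$ of one of the axes $U$, $V$, $X$. Since $M$ is continuous, it is the same axis at all times.

The second constraint is that long memory of a noisy component costs QFI. We use the extended convexity inequality [20]: the QFI of a parameter-dependent mixture is at most the Fisher information of its weights plus the mean QFI of its components. In the spirit of Ref. [21], we absorb part of the signal $\theta$ into the noise by shifting the integration variable in Eq. (2), $\gamma_a\to\gamma_a-\kappa\theta/t$, where $a\in\{x,y,z\}$.

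The weights then have Fisher information $\kappa^2/(\sigma_at)^2$. Each component has the generator $S_{\vec n}(t)-(\kappa/t)\int_0^tS_a\,dt_1$. For every real $\kappa$,

$$\frac{F_Q}{N^2}\le\Big\langle\Big(s_{\vec n}(\tau)-\frac\kappa\tau\int_0^\tau s_a(\tau_1)d\tau_1\Big)^2\Big\rangle+\frac{\kappa^2}{\sigma_a^2\tau^2}.$$

Suppose that

$$\mathrm{Re}\langle s_{\vec n}(\tau)s_a(\tau_1)\rangle\ge\tfrac12\qquad\text{for all }0\le\tau_1\le\tau.\tag{19}$$

Then $1-\epsilon\le1-\kappa+\kappa^2[1+(\sigma_a\tau)^{-2}]$ for $\kappa\ge0$. Optimizing over $\kappa$ gives

$$\epsilon\ge\tfrac18\min\{1,\sigma_a^2\tau^2\}.\tag{20}$$

### B. Noise along the $Y$ or $Z$ axis excludes the stable points

Suppose the axis is $U$. The case of $V$ follows by replacing $H_{\vec\gamma}$ with $-H_{\vec\gamma}$ in the definition of $P_+$ below.

Let $\Sigma=\mathrm{sgn}\,S_u$, with $\mathrm{sgn}\,0=1$. For $|\vec\gamma|\le j/100$, let $P_+$ project onto $H_{\vec\gamma}\ge j^2/2$. For larger fields, which have probability $O(1/N)$, put $P_+=0$. The positive operator $j^2+j|\vec\gamma|-H_{\vec\gamma}$ has mean $O(j^2\bar\epsilon^{1/4})$. Markov's inequality thus gives $\langle1-P_+\rangle=O(\bar\epsilon^{1/4})$.

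Appendix C shows that tunneling is exponentially slow:

$$\|[H_{\vec\gamma},\Sigma]P_+\|\le e^{-2cN}.\tag{21}$$

This fixes the constant $c$ in Eq. (5). In the seminorm $\|B\|_2=\langle B^\dagger B\rangle^{1/2}$, it follows that

$$\|\Sigma(\tau)-\Sigma(0)\|_2\le2\langle1-P_+\rangle^{1/2}+\tau e^{-2cN}.$$

Moreover $\|u-\Sigma\|_2^2\le1-M_{uu}$ and $\|v\|_2^2=M_{vv}$, and both are small at all times.

For $\tau\le e^{cN}$, the operators $s_{\vec n}$, $\sqrt2\,y$ and $\sqrt2\,z$ are therefore all close to $\Sigma(0)$, up to signs. Let $a$ be the noisier of $y$ and $z$, and take $\tau=1/\sigma_a$. With a suitable sign of $\vec n$, the correlation in Eq. (19) is close to $1/\sqrt2$. Equation (20) then gives $\epsilon\ge1/8$, a contradiction. The time $t=1/N\sigma_a$ that appears here matches the decay time found in Ref. [7].

### C. The logarithmic deficit at the saddles

The axis must therefore be $X$. Put $p(\tau)=\langle y^2+z^2\rangle$ and $p_*=\sup_\tau p+N^{-1/2}$, which is $O(\bar\epsilon^{1/4})$. The largest eigenvalue of $M$ is at most $M_{xx}+C(M_{xy}^2+M_{xz}^2)$, so Eq. (18) gives

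$$p\le\bar\epsilon+C(M_{xy}^2+M_{xz}^2).\tag{22}$$

To control the last term, note that up to $O(N^{-1/2})$,

$$\mu_z'=M_{xz},\quad M_{xz}'=\mu_z-2\langle z^3\rangle,\qquad\mu_y'=-M_{xy},\quad M_{xy}'=-\mu_y+2\langle y^3\rangle.$$

Both pairs $f_\pm=\mu_z\pm M_{xz}$ and $f_\pm=\mu_y\mp M_{xy}$ thus obey $f_\pm'=\pm f_\pm+O(p_*)$. They are bounded on $[0,\infty)$, which forces $|f_+|\le Cp_*$ at all times and $\limsup_{\tau\to\infty}|f_-|\le Cp_*$.

The bound on $f_+$, together with Eqs. (18) and (22), gives $p_*\le C\bar\epsilon+Cp_*^2$. Since $p_*$ is small, $p_*\le C\bar\epsilon$. Using also the bound on $f_-$ in Eq. (22), we obtain

$$\sup_\tau p\le C\bar\epsilon,\qquad\limsup_{\tau\to\infty}p\le\bar\epsilon+C\bar\epsilon^2.\tag{23}$$

Now average Eq. (12) over a long time. The average of $\langle G'\rangle$ vanishes because $G$ is bounded. The field contributes at most $\|[\vec\gamma\cdot\vec S,G]\|/N\le C|\vec\gamma|$ to $G'$, so the commutator term averages to $O(\sigma)$. The average of $\langle x'\rangle$ also vanishes, so $\langle y^2\rangle$ and $p/2$ have the same average up to $O(N^{-1/2})$. With Eqs. (11) and (23), this yields

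$$2-C(\bar\epsilon^{1/2}+\sigma)\le(\ln N+2)\big(\bar\epsilon+C\bar\epsilon^2+CN^{-1/2}\big).\tag{24}$$

Hence $\epsilon\ge(2-o(1))/\ln N$ whenever $\sigma\to0$. Together with Sec. IV, this proves Eq. (7).

### D. Noise along the $X$ axis

A small deficit means rare passages between the saddles, and therefore a long memory of $x$. To make this quantitative, let $D(\tau)=\max_{a,b}\|[s_a(\tau),s_b(0)]\|$ for a fixed field. Equation (8) and Grönwall's inequality give

$$D(\tau)\le j^{-1}e^{(4+2|\vec\gamma|/N)\tau}.$$

For $\tau\le\frac18\ln N$, its average is at most $CN^{-1/2}$. For $0\le\tau_1\le\tau$ in this range, we move one factor of $y(\tau_1)$ or $z(\tau_1)$ past $x(\tau)$ and find

$$|\langle x(\tau)x'(\tau_1)\rangle|\le p(\tau_1)+CN^{-1/2}\le C\bar\epsilon.$$

Integration gives $\mathrm{Re}\langle x(\tau)x(\tau_1)\rangle\ge1-C\bar\epsilon(1+\tau)$. Since $\vec n$ is close to $X$, Eq. (19) holds for $a=x$ and

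$$\tau=c\min\{1/\bar\epsilon,\ \ln N\}.$$

Equation (20) then requires $\sigma_x^2\tau^2\le8\epsilon$.

Let $\sigma_x=\sigma$. If $\bar\epsilon<1/\ln N$, this requirement gives $\sigma\le C(\ln N)^{-3/2}$, and Eq. (24) is violated. Thus $\bar\epsilon\ge1/\ln N$, and the requirement becomes $\sigma^2\le C\bar\epsilon^3$. In this range $\epsilon\ge\bar\epsilon/2$, which proves Eq. (6).

## VII. Conclusions

The TACT interaction alone can keep the QFI arbitrarily close to $N^2$ for an unlimited time, under a weak static random field of arbitrary direction. Once the noise has a component along $Y$ or $Z$ that is not exponentially small, such storage is possible only at the unstable fixed points.

The optimal deficit has two sources. The state must pass between the saddles, which costs at least $2/\ln N$ to leading order. It must also pass often enough to average out the field along $X$, which costs of order $(\sigma/\chi)^{2/3}$. For isotropic noise in the range (5), the Heisenberg limit can be stored asymptotically if and only if $\sigma/\chi\to0$. For a fixed target $\epsilon$, neither the tolerated noise nor the number of preparation pulses depends on $N$.

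The results are asymptotic and concern even $N$, static collective noise and ideal pulses. We have not optimized the constants or the number of pulses, and we make no numerical comparison at small $N$. For noise exactly along $X$, the scheme of Ref. [7] tolerates stronger fields than ours. The fast preparation covers every fixed $\epsilon$; whether the sharp value (7) can be reached equally fast remains open.

## Appendix A: Levels near the separatrix

The reduction of an asymmetric top to the Lamé equation is classical [22]; see Ref. [23] for a related solution of the TACT model. We derive the form needed here.

Represent $\sum_mc_m|m\rangle_u$ by $h(\varphi)=\sum_mc_m\binom{2j}{j+m}^{1/2}e^{im\varphi}$. With a suitable phase convention, $S_u=-i\partial_\varphi$ and $S_v=j\cos\varphi-\sin\varphi\,\partial_\varphi$. With $A=1+\sin^2\varphi$, the eigenvalue equation reads

$$-Ah_{\varphi\varphi}+(2j-1)\sin\varphi\cos\varphi\,h_\varphi-(j^2\cos^2\varphi+j\sin^2\varphi)h=Eh.$$

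The substitutions $h=A^{j/2}f$ and $d\xi=A^{-1/2}d\varphi$ turn it into

$$f_{\xi\xi}+Qf=0,\qquad Q=E+j(j+1)\frac{\cos^2\varphi}{A}.$$

For an eigenvector of parity $r$, the function $f$ is multiplied by $(-1)^jr$ over the period $0\le\varphi\le\pi$. Passing to its real or imaginary part, we may take it real.

For $E>0$ there are no turning points. Put $w=Q^{1/4}f$ and $d\omega=\sqrt Q\,d\xi$. Then

$$w_{\omega\omega}+(1+\mathcal U)w=0,\qquad \mathcal U=Q^{-3/4}(Q^{-1/4})_{\xi\xi}.$$

We have $|Q_{\xi\xi}|\le Cj^2$ and $Q_\xi^2\le Cj^2Q$. Since the zero of $\cos\varphi$ is simple, integration over one period gives

$$\int|\mathcal U|\,d\omega\le Cj^2\int Q^{-3/2}d\xi\le Cj/E.$$

Define the angle $\vartheta$ by $(w,w_\omega)\propto(\sin\vartheta,\cos\vartheta)$, with a positive factor. It obeys $\vartheta_\omega=1+\mathcal U\sin^2\vartheta$. Over one period it increases by $\pi k$, where $k$ is an integer with $(-1)^k=(-1)^jr$. Therefore

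$$\Phi(E):=\int\sqrt Q\,d\xi=\pi k+O(j/E).\tag{A1}$$

Fix an eigenvalue $E$ in the range (9). Throughout $[E/2,2E]$, the error in Eq. (A1) is $O(1/\ln N)$. On the same interval, $d\Phi/dE=\frac12\int Q^{-1/2}d\xi$ lies between $c\ell/j$ and $C\ell/j$.

Define the cluster as the eigenvalues in this interval that share the integer $k$ of $E$. Its width, its parity and its separation from other values of $k$ follow at once. Eigenvalues outside the interval are at least $E/2\ge\frac12j\ln N$ away from $E$.

For existence, take the coherent state tilted from $X$ toward $U$ by an angle $\beta$, and put $E_*=j^2\sin^2\beta\ge j\ln N$. Decomposing $S_u$ along and across its mean spin gives

$$\|(H_0-E_*)\psi\|\le C(\sqrt{jE_*}+j)\le CE_*/\sqrt{\ln N}.$$

There is an eigenvalue within this distance of $E_*$.

## Appendix B: The stretching step

Write $S_x=j-\hat n$ and $S_y-iS_z=b^\dagger\sqrt{N-\hat n}$, where $\hat n=b^\dagger b$. Square roots of negative numbers are set to zero. In the basis $(-1)^k|2k\rangle$, the noiseless amplitudes obey

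$$c_k'=\beta_{k-1}\nu_{k-1}c_{k-1}-\beta_k\nu_kc_{k+1},$$

$$\beta_k=\tfrac12\sqrt{(2k+1)(2k+2)},\qquad\nu_k=\frac{\sqrt{N-2k}\sqrt{N-2k-1}}N.$$

With $\nu_k$ replaced by $1$, the solution is the squeezed vacuum

$$d_k=\frac{\sqrt{(2k)!}}{2^kk!}\frac{\tanh^k\tau}{\sqrt{\cosh\tau}},\qquad d_k'=\Big(\frac k{\sinh\tau\cosh\tau}-\frac{\tanh\tau}2\Big)d_k.$$

Its residual in the exact equation is

$$(\nu_k-1)d_k'+(\nu_{k-1}-\nu_k)\,k\,d_k\coth\tau.$$

We have $|1-\nu_k|\le(2k+1)/N$ and $|\nu_{k-1}-\nu_k|\le3/N$. The negative binomial distribution $d_k^2$ satisfies $\sum_kk^ld_k^2\le C\sinh^2\tau\cosh^{2l-2}\tau$ for $1\le l\le4$. The residual therefore has norm at most $Ce^{2\tau}/N$.

After removal of the phase generated by $\gamma_xj$, the field acting on the subspace $\hat n\le N$ adds a residual of norm at most

$$C|\vec\gamma|N^{-1/2}\|(\hat n+1)^{1/2}d\|\le C|\vec\gamma|e^\tau/\sqrt N.$$

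At $e^\tau=\delta\sqrt N$, Duhamel's formula bounds the distance between the true state and $d$ by $C(\delta^2+\delta|\vec\gamma|)$.

By Stirling's formula, the distribution of $2k/\sinh^2\tau$ in the state $d$ converges to that of $g^2$. So $\hat n/j$ converges in distribution to $\delta^2g^2/2$, and the part of $d$ with $\hat n>N$ has norm $O(\delta^2)$. Finally,

$$2S_y=\sqrt{N-\hat n}\,(b+b^\dagger)+\big(\sqrt{N-\hat n+1}-\sqrt{N-\hat n}\big)b^\dagger.$$

Since $\|(b+b^\dagger)d\|=e^{-\tau}$, we get $\|S_yd\|\le\sqrt N$. The limiting distribution is thus supported on $y=0$.

## Appendix C: Tunneling between the stable points

We use the standard method of exponential weights [24]. Let $H_{\vec\gamma}\psi=E\psi$, with $\|\psi\|=1$, $E\ge j^2/2$ and $|\vec\gamma|\le j/100$. Put

$$\Gamma=\exp[\alpha\max(j/2-|S_u|,0)].$$

In the $S_u$ basis, $H_{\vec\gamma}$ is pentadiagonal with entries $O(j^2)$. For a small absolute constant $\alpha$ we therefore have $\|\Gamma H_{\vec\gamma}\Gamma^{-1}-H_{\vec\gamma}\|\le j^2/10$. Since $H_{\vec\gamma}\le S_u^2+j^2/100$, it follows that

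$$\langle\Gamma\psi|\,(0.39-u^2)\,|\Gamma\psi\rangle\le0.$$

For $|u|\le1/2$ the bracket is at least $0.14$. Elsewhere it is at least $-1$, and $\Gamma=1$ there. The part of $\Gamma\psi$ with $|u|\le1/2$ thus has squared norm at most $8$.

Consequently, the amplitudes of $\psi$ at $|S_u|\le2$ are $O(e^{-\alpha N/4})$. Only these amplitudes enter $[H_{\vec\gamma},\Sigma]\psi$. Summing over at most $N+1$ eigenvectors gives $\|[H_{\vec\gamma},\Sigma]P_+\|\le CN^{5/2}e^{-\alpha N/4}$. This proves Eq. (21) with $c=\alpha/10$.
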